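# De Finetti's dividend problem for Lévy processes with two-sided jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study optimal dividends until ruin when the surplus is a Lévy process with jumps in both directions. Let $q$ be the discount rate and $\nu$ the Lévy measure, and suppose that $q+\nu((-\infty,-x))$ is log-convex in $x$. We prove that a threshold strategy is then optimal, whatever the drift, the Gaussian part and the integrable positive jumps. This holds for unrestricted payments, for fixed transaction costs, for Poissonian payment times with or without fixed costs, and for a bounded dividend rate. The last three cases are new even without positive jumps, where earlier results required a completely monotone density. We also prove that the condition is necessary if barrier optimality is to hold for every drift and every terminal value.

## 1. Problem and results

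### 1.1 The problem

Let $X$ be a Lévy process with $X_0=0$ and generator
$$L\varphi(x)=a\varphi'(x)+\tfrac{\sigma^2}{2}\varphi''(x)+\int\big(\varphi(x+z)-\varphi(x)-z\varphi'(x)1_{|z|\le1}\big)\nu(dz).$$
To keep the value finite, we assume throughout that
$$\int_{z>1}z\,\nu(dz)<\infty .\tag{I}$$

A *strategy* is an adapted, nondecreasing, right-continuous process $D$ with $D_{0-}=0$. For initial capital $x\ge0$, the surplus is $U_t=x+X_t-D_t$, with $U_{0-}=x$. The ruin time is $\tau=\inf\{t\ge0:U_t<0\}$. We require $\Delta D_t\le(U_{t-}+\Delta X_t)^+$ for $t\le\tau$.

Fix $q>0$, $\beta\ge0$ and $\kappa\in\mathbb R$. The payoff is $J(x,D)=\mathbb E P_\tau$, where
$$P_t=\int_{[0,t]}e^{-qs}dD_s-\beta\sum_{s\le t}e^{-qs}1_{\Delta D_s>0}+\kappa\int_0^te^{-qs}ds .$$
If the fixed cost $\beta$ is positive, $D$ must be piecewise constant. De Finetti's criterion [9] has $\kappa=0$. A terminal value $S$ received at ruin, as in [18], corresponds up to an additive constant to $\kappa=-qS$. Thus $\kappa>0$ is a penalty for ruin.

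A parameter $r\in(0,\infty]$ specifies when payments are permitted. If $r=\infty$, they are permitted at all times. If $r<\infty$, they are permitted only at the jump times of an independent Poisson process $N$ of rate $r$. The filtration satisfies the usual conditions, and $X$, respectively $(X,N)$, is a Lévy process with respect to it.

For $0\le c\le b$, the *$(c,b)$-strategy* pays the surplus down to $c$ at every permitted time at which it is at least $b$. For $r=\infty$ and $c=b$ this means the *barrier strategy* $D_t=(x+\sup_{s\le t}X_s-b)^+$. When $r=\infty$ and $\beta=0$ one can also *liquidate*, that is, pay $x$ and force ruin at once, for a payoff of $x$. "Optimal" always means optimal for all $x\ge0$ simultaneously.

### 1.2 Results

Our hypothesis concerns only the negative jumps:
$$K(x):=q+\nu((-\infty,-x))\quad\text{is log-convex on }(0,\infty).\tag{LC}$$

**Theorem 1.** *Assume (LC) and $\kappa\ge0$. For every $r\in(0,\infty]$ and $\beta\ge0$, some $(c,b)$-strategy is optimal, with $c+\beta\le b<\infty$, and with $c=b$ if $\beta=0$.*

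*If instead $\kappa<0$, $r=\infty$ and $\beta=0$, then a barrier strategy or liquidation is optimal.*

Now let $\beta=0$ and allow only strategies $D_t=\int_0^t\ell_s\,ds$ with $0\le\ell_s\le\alpha$, where $0<\alpha<\infty$. The *refraction strategy at $b$* is the one for which, at almost every time $s$,
$$\ell_s=\alpha\ \text{ if }U_s>b,\qquad \ell_s=0\ \text{ if }U_s<b.\tag{1.1}$$
Section 5 shows that this determines $D$.

**Theorem 2.** *Assume (LC) and $\kappa\ge0$. For every rate bound $\alpha$, a refraction strategy is optimal.*

**Theorem 3.** *Fix $q>0$ and a Lévy measure $\nu_-$ on $(-\infty,0)$. Let $r=\infty$ and $\beta=0$. The following are equivalent.*

1. *(LC) holds.*
2. *For every $\kappa\in\mathbb R$, and every Lévy process satisfying (I) whose Lévy measure equals $\nu_-$ on $(-\infty,0)$, a barrier strategy or liquidation is optimal.*
3. *Statement 2 holds for those processes with $\sigma=1$ and no positive jumps.*

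Sums of log-convex functions are log-convex. So (LC) holds for every $q$ if the negative tail vanishes or is log-convex, and in particular if the negative jumps have a completely monotone density. Examples are the Kou, variance gamma, normal inverse Gaussian and CGMY processes, and stable processes of index greater than one. In each, the positive jumps may be replaced by any others satisfying (I).

Condition (LC) is strictly weaker than log-convexity of the tail. For example, it holds for the tail $((1-x)^+)^2$ when $q\ge1$.

### 1.3 Previous work

The existing theory for Lévy processes rests on scale functions, which require jumps in one direction only. The table lists the best previous results known to me on the optimality of threshold strategies.

| Regime | No negative jumps (dual model) | No positive jumps |
|---|---|---|
| Unrestricted | Bayraktar–Kyprianou–Yamazaki [6] | Log-convex tail: Loeffen–Renaud [19], after [4, 16, 15] |
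| Fixed cost | Bayraktar–Kyprianou–Yamazaki [7] | Log-convex density: Loeffen [17]; log-convex tail: [19, 25] |
| Poisson times | Pérez–Yamazaki [24] | Completely monotone density: Noba–Pérez–Yamazaki–Yano [23] |
| Poisson times and fixed cost | Avanzi–Lau–Wong [1] | Completely monotone density: Avanzi–Lau–Wong [2] |
| Bounded rate | Yin–Wen–Zhao [26] | Completely monotone density: Kyprianou–Loeffen–Pérez [14] |

Some condition is needed, by the counterexample of Azcue and Muler [5]. For renewal models whose claims have increasing hazard rate, Miao [21] recently showed that barriers are optimal for all parameters exactly when the claims are exponential.

For general two-sided processes, Noba [22] and Mata, Noba and Pérez [20] solved the bail-out problem. There, compulsory capital injections prevent ruin.

For the problem with ruin, Yuen and Yin [28] and Yin, Yuen and Shen [27] state barrier optimality for certain two-sided processes. The more general statement, in [27], assumes an exponential moment and a log-convex density of negative jumps. Its proof writes the value of the barrier at $b$ as $J_b=H/H'(b)$ on $[0,b]$, where $(L-q)H=0$ on $(0,\infty)$ and $H$ is strictly convex beyond the chosen $b$. This formula neglects the overshoot of the barrier. If it held with $b>0$, then $H/H'(b)-J_b$ would vanish on $(-\infty,b]$, be positive on $(b,\infty)$, and be annihilated by $L-q$ on $(0,b)$. That forces $\nu((0,\infty))=0$.

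**What is new.** Theorems 1 and 2 establish the optimal form of the strategy in all five regimes with arbitrary integrable positive jumps, under one condition that covers both columns of the table. In the last three rows they also remove complete monotonicity from the one-sided theory. Theorem 3 shows that the condition is sharp when the drift and terminal value vary.

We do not give closed formulas for the levels, and we do not treat the deficit-dependent penalty of [19].

**Method.** We first solve the problem for random walks on a lattice, by comparing a function with a multiple of its translate. This is a variant of the sliding method [8]. We then use a Markov chain approximation in the spirit of [11] and verify optimality directly for $X$. No smoothness of the value function is needed.

## 2. The lattice problem

In this section intervals are sets of integers, and $\nabla f(j)=f(j)-f(j-1)$. Let $\lambda_k\ge0$, $k\in\mathbb Z\setminus\{0\}$, satisfy
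$$\Lambda:=\sum_k\lambda_k<\infty,\qquad\mu:=\sum_{k>0}k\lambda_k<\infty.$$
Put
$$Af(j)=\sum_k\lambda_k\big(f(j+k)-f(j)\big)-qf(j),\qquad \pi_k=\lambda_{-k},\qquad K_j=q+\sum_{k\ge j}\pi_k\quad(j\ge1).$$
Assume that $(K_j)$ is log-convex. Equivalently, $K_{j+l}/K_j$ is nondecreasing in $j$ for each $l\ge0$.

**Lemma 1 (maximum principle).** *If $f$ is bounded and $Af\ge0$ wherever $f>0$, then $f\le0$.*

*Proof.* Wherever $f(j)>0$, we have $(\Lambda+q)f(j)\le\Lambda\sup f$. Take the supremum. ∎

We also use the following fact. For bounded functions $\xi$ and $k\ge0$, the equation $(A-k)f+\xi=0$ on $[m,\infty)$ has a bounded solution vanishing below $m$. This follows from the contraction principle.

Let $V$ vanish on the negative integers and have bounded increments. Associate with it
$$F(j)=V(j)-j^+\quad(j\in\mathbb Z),\qquad h(j)=-AV(j)-\kappa\quad(j\ge0).\tag{2.1}$$
For $d\ge1$, put $G(j)=F(j)-F(j-d)$ and $K^d_j=K_{j-d+1}+\dots+K_j$. The operator $A$ maps $j\mapsto j^+$ to $\mu-K_1-\dots-K_j$ on $[0,\infty)$. Hence
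$$AG(j)=K_j^d-\big(h(j)-h(j-d)\big),\qquad j\ge d.\tag{2.2}$$
Also, for bounded $f$,
$$A(f1_{[m,\infty)})(j)=Af(j)-\sum_{i<m}f(i)\pi_{j-i},\qquad j\ge m.\tag{2.3}$$

### 2.1 Two comparison lemmas

Log-convexity enters only through the next lemma.

**Lemma 2.** *Let $1\le d\le m$. Let $g\ge0$ on $[0,m-1]$ be nondecreasing on $[0,d-1]$, and put*
$$\xi(j)=\sum_{i=0}^{m-1}g(i)\pi_{j-i}-K^d_j,\qquad j\ge m.$$
*Then there is $\rho\in(0,1]$ such that $\xi(j+1)\le\rho\,\xi(j)$ for all $j\ge m$.*

*Proof.* The function $g$ is a nonnegative combination of indicators of intervals $[s,t]$ with $d-1\le t<m$. For such an interval,
$$\frac{\sum_{i=s}^t\pi_{j-i}}{K_j^d}=\Big(1-\frac{K_{j-s+1}}{K_{j-t}}\Big)\Big(\sum_{l=0}^{d-1}\frac{K_{j-l}}{K_{j-t}}\Big)^{-1}.$$
Both factors are nonnegative and nonincreasing in $j$. So $\xi(j)/K^d_j$ is nonincreasing. That is, $\xi(j+1)\le\rho_j\xi(j)$, where $\rho_j=K^d_{j+1}/K^d_j\in(0,1]$.

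The sequence $K^d$ is a sum of log-convex sequences, so $\rho_j$ is nondecreasing. Since $\xi(j)\to-dq$, there is a first $j_0\ge m$ with $\xi(j_0)<0$. Take $\rho=\rho_{j_0}$. For $j<j_0$ we have $\xi(j)\ge0$ and $\rho_j\le\rho$. For $j\ge j_0$ we have $\xi(j)<0$ and $\rho_j\ge\rho$. In both cases $\rho_j\xi(j)\le\rho\xi(j)$. ∎

For the rest of this section, $0<r<\infty$.

**Lemma 3.** *Let $V,F,h,G$ be as above, and let $1\le d\le m$. Put $\theta=-G(m)$ and $M=\sup_{j\ge m}G(j)^+$. Suppose that $\theta\ge0$ and:*

*(a) $F(0)\ge0$, $\;G\ge-\theta$ on $[d,m]$, and $F(l)-F(i)\le\theta$ for $0\le l\le i<d$;*

*(b) $-r(G(j)+\theta)\le h(j)-h(j-d)\le r(M-G(j))$ for all $j\ge m$.*

*Then $G\le0$ on $[m,\infty)$.*

*Proof.* Define $g(i)=0$ for $i<0$, $\;g(i)=\max_{[0,i]}F$ for $0\le i<d$, and $g(i)=G(i)^+$ for $d\le i<m$. Since $G=F$ below $d$, hypothesis (a) gives
$$G\le g\le G+\theta\quad\text{below }m.\tag{2.4}$$
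Take $\xi$ and $\rho$ from Lemma 2. Let $y$ be the bounded solution of $(A-r)y+\xi=0$ on $[m,\infty)$ that vanishes below $m$.

*First, $y(m)\le0$.* Put $z=(G+\theta)1_{[m,\infty)}$. By (2.2)–(2.4) and the left inequality in (b),
$$Az(j)\le-\xi(j)-\big(h(j)-h(j-d)\big)\le-\xi(j)+rz(j),\qquad j\ge m.$$
Lemma 1 applied to $y-z$ gives $y(m)\le z(m)=0$.

*Next, $y\le0$.* Put $e(j)=y(j+1)-\rho y(j)$. Then $e\le0$ below $m$, because $e(m-1)=y(m)$. For $j\ge m$,
$$(A-r)e(j)=\rho\xi(j)-\xi(j+1)\ge0.$$
So $e\le0$ by Lemma 1, and $y\le0$ by induction.

*Finally,* put $u=G1_{[m,\infty)}$. By (2.2)–(2.4) and the right inequality in (b), $(A-r)u\ge-\xi-rM$ on $[m,\infty)$. Lemma 1 applied to $u-y-rM/(q+r)$ gives $u\le rM/(q+r)$. Thus $M\le rM/(q+r)$, so $M=0$. ∎

### 2.2 The Bellman equation

Write $\bar F(j)=\max_{[0,j]}F$. With the notation (2.1), the Bellman equation is
$$h=r(\bar F-F-\beta)^+\quad\text{on }[0,\infty).\tag{2.5}$$
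We assume
$$\kappa\ge0,\qquad\text{or}\qquad\beta=0,\quad r\ge K_1,\quad(1-K_1/r)\mu+\kappa\ge0.\tag{2.6}$$

**Lemma 4.** *Equation (2.5) has a nonnegative, nondecreasing solution $V$ with bounded increments. It satisfies $V\le\psi_B:=(j+B)1_{j\ge0}$ for every $B\ge0$ such that $A\psi_B+\kappa\le0$ on $[0,\infty)$.*

*Proof.* Equation (2.5) says $V=TV$, where $Tf(j)=0$ for $j<0$ and, for $j\ge0$,
$$(\Lambda+q+r)Tf(j)=\sum_k\lambda_kf(j+k)+\kappa+r\max\Big\{f(j),\ \max_{0\le i\le j}\big(f(i)+j-i-\beta\big)\Big\}.$$
The map $T$ preserves order, and $T\psi_B\le\psi_B$ for $B$ as in the statement. Such a $B\ge1$ exists, since $A\psi_B\le\mu-qB$ on $[0,\infty)$.

Let $f_0=0$ if $\kappa\ge0$, and $f_0(j)=(1-K_1/r)j^+$ otherwise. Then $Tf_0\ge f_0$, by (2.6) and $K_1+\dots+K_j\le jK_1$. So the iterates $T^nf_0$ increase to a fixed point, which lies below every such $\psi_B$. Fix one such $B\ge1$. By induction, the increments of the iterates lie in $[0,B]$. For $j\ge1$ this follows from the formula for $T$, and for $j=0$ from $0\le T^nf_0(0)\le B$. ∎

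**Proposition 5.** *For this solution there are integers $0\le c<b$ such that, with $\gamma=F(c)-\beta$:*

- *$F(c)=\max_{[0,\infty)}F$ and $b-c\ge\beta$;*
- *$h=0$ on $[0,b-1]$, $\;h=r(\gamma-F)$ on $[b,\infty)$, and $h$ is nondecreasing.*

*If $\beta=0$, then also $c=b-1$, $\;\nabla h\le K_b$ on $[b,\infty)$, and $\gamma K_b\le\mu+\kappa$.*

*Proof.* Suppose $h\equiv0$. Then $F\ge-\beta$, so $AV(j)\le\mu\sup\nabla V-qV(j)\to-\infty$, contradicting $AV=-\kappa$. Hence there is a first $b$ with $h(b)>0$, and $b\ge1$.

Let $c<b$ maximize $F$ on $[0,b]$. If $\beta=0$, then $F$ is nondecreasing on $[0,b-1]$ and we take $c=b-1$. Since $V$ is nondecreasing, $b-c\ge F(c)-F(b)>\beta$.

**Step 1: $c$ is a global maximizer.** Apply Lemma 3 with $m=b$ and $d=b-c$, so that $\theta>\beta$. Put $R=\bar F-F$. Hypothesis (a) holds because $R\le\beta$ on $[0,b-1]$.

For $j\ge b$ we claim
$$\bar F(j-d)\le\bar F(j)\le\bar F(j-d)+M.$$
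Indeed, $F(i)\le F(c)\le\bar F(j-d)$ for $0\le i\le b$, and $F(i)\le F(i-d)+M$ for $b<i\le j$. It follows that
$$R(j-d)-G(j)\le R(j)\le R(j-d)+M-G(j).$$
The left inequality gives
$$h(j)\ge rR(j-d)-r(G(j)+\beta)\ge h(j-d)-r(G(j)+\theta).$$
The right inequality gives $h(j)\le h(j-d)+r(M-G(j))$, because $M-G(j)\ge0$. So (b) holds.

We conclude that $F(j)\le F(j-d)$ for $j\ge b$. By induction, $F\le F(c)$ on $[0,\infty)$. Therefore $h=r(\gamma-F)^+$ on $[c,\infty)$. It remains to prove that
$$F\text{ is nonincreasing on }[b-1,\infty),\tag{2.7}$$
and the additional claims for $\beta=0$.

**Step 2: the case $\beta=0$.** Here $d=1$, so Step 1 gives (2.7). Let $w=\nabla F$. Then $w\ge0$ below $b$. For $j\ge b$ we have $\nabla h(j)=-rw(j)$, so $(A-r)w(j)=K_j\le K_b$ by (2.2). Lemma 1 applied to $-w-K_b/r$ gives $\nabla h\le K_b$.

Since $c$ is a global maximizer, $AF(c)\le-K_{c+1}F(c)=-K_b\gamma$. Hence $0=AV(c)+\kappa\le-K_b\gamma+\mu+\kappa$.

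**Step 3: an auxiliary problem for $\beta>0$.** For $c<k\le b$, let $\Delta_k$ be the bounded solution, vanishing on the negative integers, of
$$A\Delta_k=r1_{[k,\infty)}\big(\Delta_k-(F-\gamma)^+\big)\quad\text{on }[0,\infty).$$
By Step 1, $0\le(F-\gamma)^+\le\beta$ on $[0,\infty)$. Lemma 1 therefore gives $0\le\Delta_k\le\beta$.

Put $V_k=V-\Delta_k$, and define $F_k,h_k$ from $V_k$ by (2.1). Then
$$h_k=r(\gamma-F_k)1_{[k,\infty)},\qquad F_k\le F,\qquad F_k(c)\ge\gamma.$$
Fix the largest $k\in[c+1,b]$ with $F_k(k-1)\ge\gamma$. It exists because $k=c+1$ qualifies.

We claim that $F_k(k)\le\gamma$. If $k=b$, this follows from $F(b)<\gamma$. If $k<b$, then $F_{k+1}(k)<\gamma$ by maximality. Suppose $F_k(k)>\gamma$, and put $f=F_k-F_{k+1}$. Then $Af=h_{k+1}-h_k$ equals $0$ on $[0,k-1]$, is positive at $k$, and equals $rf$ beyond $k$. Lemma 1 gives $f\le0$, which contradicts $f(k)>0$.

With $w=\nabla F_k$, we therefore have
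$$\nabla h_k=0\text{ on }[1,k-1],\qquad0\le\nabla h_k(k)\le-rw(k),\qquad\nabla h_k=-rw\text{ on }[k+1,\infty).\tag{2.8}$$

**Step 4: $w\le0$ on $[k,\infty)$.** Suppose first that $F_k(0)\ge0$. Apply Lemma 3 to $V_k$, with $d=1$ and with $m$ a minimizer of $w$ on $[1,k]$. Then $\theta\ge-w(k)\ge0$, and (a) holds. Hypothesis (b) follows from (2.8) and from $w+\theta\ge0$ on $[m,k]$. So $w\le0$ on $[m,\infty)$.

Suppose instead that $F_k(0)<0$. Put $u=w1_{[1,\infty)}$. Wherever $u(j)>0$, (2.8) gives $\nabla h_k(j)\le0$, and so
$$Au(j)=K_j-\nabla h_k(j)-F_k(0)\pi_j\ge0.$$
Lemma 1 gives $u\le0$.

**Step 5: conclusion.** By Step 4, $F_k\le\gamma$ on $[k,\infty)$. On that set,
$$h_k=r(\gamma-F_k)^+\ge r(\gamma-F)^+=h.$$
Thus $A\Delta_k=h_k-h\ge0$ on $[0,\infty)$, and Lemma 1 gives $\Delta_k=0$. So $F=F_k$, and Step 4 yields (2.7). ∎

## 3. Passage to the limit

Assume (LC). Then $K$ is continuous, so $\nu$ has no negative atoms.

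### 3.1 The approximating walks

Let $\delta=1/n$. Let $[z]$ be $z$ rounded towards zero to a multiple of $\delta$, and put $a_n=a-\int_{|z|\le1}[z]\,\nu(dz)$. Let $X^n$ be the compound Poisson process on $\delta\mathbb Z$ with generator
$$\begin{aligned}L_n\varphi(x)={}&\int\big(\varphi(x+[z])-\varphi(x)\big)\nu(dz)+\frac{|a_n|}{\delta}\big(\varphi(x+\delta\operatorname{sgn}a_n)-\varphi(x)\big)\\&+\frac{\sigma^2}{2\delta^2}\big(\varphi(x+\delta)+\varphi(x-\delta)-2\varphi(x)\big).\end{aligned}$$
For this walk, $K_j=K(j\delta)$ for $j\ge2$, and $K_1\ge K(\delta)$. Increasing the first term of a log-convex sequence preserves log-convexity, so Section 2 applies. The mean upward displacement per unit time is
$$\mu_n=\int_{z>0}[z]\,\nu(dz)+a_n^++\frac{\sigma^2}{2\delta}.$$

**Lemma 6.**

*(i) If $|\varphi_n(x)|\le C(1+x^+)$ and $\varphi_n\to\varphi$ in $C^3$ on compact sets, then $L_n\varphi_n\to L\varphi$ pointwise.*

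*(ii) Let $\varphi$ be smooth, nondecreasing and bounded below, with $\varphi'$ and $\varphi''$ bounded. Then $L\varphi$ and $L_n\varphi$ are bounded above, uniformly in $n$.*

*(iii) $X^n$ converges in law to $X$ in the Skorokhod space.*

*Proof.* On $\delta\le|z|\le1$ we have $\delta|z|\le z^2$. So $\delta|a_n|\to0$ by dominated convergence. By Taylor's formula, the first two terms of $L_n\varphi(x)$ equal
$$a\varphi'(x)+\int\big(\varphi(x+[z])-\varphi(x)-[z]\varphi'(x)1_{|z|\le1}\big)\nu(dz),$$
up to an error of at most $\delta|a_n|\sup_{[x-1,x+1]}|\varphi''|$. Now (i) follows from dominated convergence and (I). The same formula gives (ii), because jumps below $-1$ contribute a nonpositive amount. By (i) the characteristic exponents converge, which for Lévy processes implies (iii) [10, Corollary VII.3.6]. ∎

### 3.2 The limit function

Take $r_n=r$ if $r<\infty$, and let $r_n\to\infty$ if $r=\infty$.

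If $\kappa<0$, so that $r=\infty$ and $\beta=0$, assume for now that $\mu_n+\kappa>0$ for infinitely many $n$. Keep only those $n$, and choose $r_n$ so large that (2.6) holds for the rescaled problem below. The other case is treated at the end of Section 4.

Apply Section 2 to $X^n/\delta$ with parameters $r_n,\ \kappa/\delta,\ \beta/\delta$. Multiply both arguments and values by $\delta$. This gives levels $c_n<b_n$, a number $\gamma_n$, and functions $V_n,F_n,h_n$. Extend the functions to be constant on each $[j\delta,(j+1)\delta)$. Then
$$(L_n-q)V_n+\kappa+h_n=0\quad\text{on }[0,\infty).\tag{3.1}$$

Fix a smooth probability density $\eta$ supported in $[\frac12,1]$, and write
$$f^\varepsilon(x)=\int f(x+\varepsilon y)\eta(y)\,dy.$$
If $f$ is right-continuous, then $f^\varepsilon\to f$ everywhere as $\varepsilon\downarrow0$.

Call $X$ *regular* if it enters $(-\infty,0)$ immediately, almost surely. Otherwise, by Blumenthal's zero–one law, $X\ge0$ on some initial time interval almost surely. In that case $X$ has bounded variation and nonnegative drift [13, Theorem 6.5].

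**Proposition 7.** *There are $0\le c\le b<\infty$, $\gamma\in\mathbb R$, and nonnegative, nondecreasing, right-continuous functions $V$ on $\mathbb R$ and $h$ on $[0,\infty)$ with the following properties. Here $F(x)=V(x)-x$ for $x\ge0$, and $h/r=0$ if $r=\infty$.*

*(a) $V=0$ on $(-\infty,0)$, $F$ is bounded above, and $(L-q)V^\varepsilon+\kappa+h^\varepsilon=0$ on $[0,\infty)$ for every $\varepsilon>0$.*

*(b) $F(y)-F(x)-\beta\le h(x)/r$ for $0\le y\le x$.*

*(c) $h=0$ on $[0,b)$, $\;F=\gamma-h/r$ on $[b,\infty)$, and $F(c)=\gamma+\beta$.*

*(d) $b-c\ge\beta$. If $\beta=0$, then $c=b$. If $\beta=0<b$, then $h(b)=0$. If $\beta=b=0$ and $\gamma>0$, then $\gamma K(0+)\le\kappa+\limsup\mu_n$.*

*(e) If $X$ is regular, then $V(0)=0$.*

*Proof.* Let $\chi$ be smooth and nondecreasing, constant on $(-\infty,-1]$, and equal to $x$ on $[0,\infty)$. By Lemma 6(ii), there is $C$ such that $\psi=\chi+C$ is nonnegative and $(L_n-q)\psi+\kappa\le0$ on $[0,\infty)$ for all $n$. Replacing $\psi$ by zero on $(-\infty,0)$ preserves this inequality. Lemma 4 gives $0\le V_n(x)\le x+C$ for $x\ge0$.

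By Helly's theorem, along a subsequence $V_n$ converges to a nondecreasing right-continuous $V$ at its continuity points. We may also assume that $\gamma_n\to\gamma$, and that $c_n\to c$ and $b_n\to b$ in $[0,\infty]$.

Mollify (3.1). By Lemma 6(i), $h_n^\varepsilon$ converges pointwise. Since $0\le h_n\le h_n^\varepsilon$ and $h_n$ is nondecreasing, the $h_n$ are locally uniformly bounded. A second use of Helly's theorem gives $h$, and (a) follows.

Property (b) and the first two claims of (c) pass to the limit at continuity points. They then hold everywhere by right-continuity.

Suppose $b=\infty$. Then $h=0$, and $F$ is bounded by (b). So $LV^\varepsilon$ is bounded above, by Lemma 6(ii). But $LV^\varepsilon=qV^\varepsilon-\kappa\to\infty$. Hence $b<\infty$.

Proposition 5 gives $F\le\gamma+\beta$. For continuity points $x>c$, monotonicity gives $V(x)\ge\lim V_n(c_n)=c+\gamma+\beta$. Letting $x\downarrow c$ completes (c).

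The first two claims of (d) follow from Proposition 5. When $\beta=0$, that proposition also gives $\gamma_nK(b_n)\le\kappa+\mu_n$. If moreover $b_n\ge2\delta$, it gives $h_n(x)\le K(b_n)(x-b_n+\delta)$ for $x\ge b_n$. These two bounds imply the rest of (d).

For (e), put $\tilde V_n(x)=V_n(x\wedge2)$. For $x\in[0,1]$, (3.1) and (I) give
$$L_n\tilde V_n(x)\ge-|\kappa|-h_n(1)-\int_{z>1}(1+z+C)\,\nu(dz)\ge-C_1,$$
with $C_1$ independent of $n$. Let $0<x\le\frac12$. Apply Dynkin's formula up to the earlier of $t$ and the exit of $x+X^n$ from $[0,1]$:
$$V_n(x)\le C_1t+(2+C)\Big[\mathbb P\big(\inf_{s\le t}X^n_s\ge-x\big)+\mathbb P\big(\sup_{s\le t}X_s^n\ge\tfrac12\big)\Big].$$
By Lemma 6(iii) and the portmanteau theorem, the same bound holds for $V$ and $X$ at continuity points $x$. Let $x\downarrow0$, using regularity, and then $t\downarrow0$. This gives $V(0)=0$. ∎

## 4. Proof of Theorem 1

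Let $\bar X_t=\sup_{s\le t}X_s$. By (I), $\mathbb E\bar X_t\le C(1+t)$. Every strategy satisfies $D_t\le x+\bar X_t$ and $U_t\le x+\bar X_t$ for $t\le\tau$. Moreover,
$$e^{-qt}\bar X_t\le q\int_t^\infty e^{-qs}\bar X_s\,ds.$$
Hence $\int_{[0,\tau]}e^{-qt}dD_t$ and $\sup_te^{-qt}V^\varepsilon(U_t)$ are integrable, and $e^{-qt}V^\varepsilon(U_t)\to0$ as $t\to\infty$.

Let $Y_s=U_{s-}+\Delta X_s$ be the surplus just before any payment at time $s$. Let $D^{\rm cont}$ be the continuous part of $D$. Apply Itô's formula to the smooth function $V^\varepsilon$ and use Proposition 7(a). For $t\le\tau$,
$$P_t+e^{-qt}V^\varepsilon(U_t)=V^\varepsilon(x)+\mathcal M_t-Q^\varepsilon_t,\tag{4.1}$$
where $\mathcal M$ is a local martingale starting at zero and
$$\begin{aligned}Q_t^\varepsilon={}&\int_0^te^{-qs}h^\varepsilon(U_s)\,ds+\int_0^te^{-qs}(F^\varepsilon)'(U_s)\,dD_s^{\rm cont}\\&-\sum_{s\le t,\ \Delta D_s>0}e^{-qs}\big(F^\varepsilon(U_s)-F^\varepsilon(Y_s)-\beta\big).\end{aligned}$$

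### Upper bound

Property (b) of Proposition 7 is preserved by mollification.

Suppose $r=\infty$. Then every summand in $Q^\varepsilon$ is nonpositive. The continuous part of $D$ is present only if $\beta=0$, and then $(F^\varepsilon)'\ge0$. So $Q^\varepsilon\ge0$.

Suppose $r<\infty$. Then $D^{\rm cont}=0$. Since $X$ and $N$ have no common jumps, the sum is at most
$$r^{-1}\int_0^te^{-qs}h^\varepsilon(U_{s-})\,dN_s.$$
The compensator of this process is the first term of $Q^\varepsilon$. So $Q^\varepsilon$ dominates a local martingale starting at zero.

In both cases, localize (4.1), use $V^\varepsilon\ge0$, and apply monotone convergence to each term of $P$. This gives $J(x,D)\le V^\varepsilon(x)$. Letting $\varepsilon\downarrow0$,
$$J(x,D)\le V(x)\quad\text{for every strategy }D.\tag{4.2}$$

### Attainment

Let $D$ be the $(c,b)$-strategy. Exclude for now the case $r=\infty$, $\beta=b=0$. We show that $\mathbb EQ_\tau^\varepsilon\to0$ as $\varepsilon\downarrow0$.

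*Case $r=\infty$, $\beta=0$, $b>0$.* Since $F^\varepsilon=\gamma$ on $[b,\infty)$, the last two terms of $Q^\varepsilon$ vanish. Before ruin, $U\in[0,b]$. There $h^\varepsilon\to0$ boundedly, by (c) and (d).

*Case $r=\infty$, $\beta>0$.* Before ruin, $U\in[0,b)$, where $h^\varepsilon\to0$ boundedly. Each summand equals $e^{-qs}(F^\varepsilon(c)-F(c))$. Every payment is at least $\beta$, so the discounted number of payments is integrable. Finally, $F^\varepsilon(c)\to F(c)$.

*Case $r<\infty$.* By (c), $h$ has at most linear growth, and for $y\ge b$,
$$F^\varepsilon(c)-F^\varepsilon(y)-\beta=F^\varepsilon(c)-F(c)+h^\varepsilon(y)/r.$$
If $y=b=c$, the payment and both sides are zero. Compensating the sum gives
$$\mathbb EQ^\varepsilon_\tau=\mathbb E\int_0^\tau e^{-qs}\Big(h^\varepsilon(U_s)1_{U_s<b}-r\big(F^\varepsilon(c)-F(c)\big)1_{U_s\ge b}\Big)ds\longrightarrow0.$$

In each case the same bounds show that $\sup_{t\le\tau}|Q^\varepsilon_t|$ and $\sup_{t\le\tau}|P_t|$ are integrable. We may therefore take expectations in (4.1) at $\tau$ and let $\varepsilon\downarrow0$. Since $U_\tau\le0$ on $\{\tau<\infty\}$,
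$$V(x)=J(x,D)+V(0)\,\mathbb E\big[e^{-q\tau};\ \tau<\infty,\ U_\tau=0\big].$$

If $X$ is regular, then $V(0)=0$. If $X$ is not regular, the event in the last term is null. Indeed, on that event no payment is made on some interval $(\tau,\tau+\epsilon)$. By the strong Markov property, $X_t\ge X_\tau$ on some such interval. So $U\ge0$ there, contradicting the definition of $\tau$.

Thus $J(x,D)=V(x)$, and $D$ is optimal by (4.2).

### The case $r=\infty$, $\beta=b=0$

Here $V(x)=x+\gamma$ with $\gamma\ge0$. If $\gamma=0$, liquidation is optimal. If in addition $\kappa\ge0$, the barrier at zero has payoff at least $x$, so it is optimal too.

If $\gamma>0$, then $X$ is not regular, by (e). So it has bounded variation and drift $a_0\ge0$. Then $a_n\to a_0$, and
$$\mu_n\to\mu_\infty:=a_0+\int_{z>0}z\,\nu(dz)<\infty.$$
By (d), $\gamma K(0+)\le\kappa+\mu_\infty$. In particular $K(0+)<\infty$, so $X$ is a subordinator of mean $\mu_\infty$ minus an independent compound Poisson process.

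The barrier at zero pays $x$, and then pays the increments of the subordinator until the first negative jump. Its payoff is
$$x+\frac{\kappa+\mu_\infty}{K(0+)}\ge x+\gamma=V(x),$$
so it is optimal.

### The postponed case

Finally, suppose $\kappa<0$ and $\mu_n+\kappa\le0$ for all large $n$. The functions $V_n(x)=\delta\lfloor x/\delta\rfloor^+$ satisfy
$$(L_n-q)V_n+\kappa\le\mu_n+\kappa\le0\quad\text{on }[0,\infty).$$
By Lemma 6(i), $V(x)=x^+$ satisfies $(L-q)V^\varepsilon+\kappa\le0$ there. The proof of (4.2) gives $J(x,D)\le x$, so liquidation is optimal. ∎

## 5. Proof of Theorem 2

**The refraction strategy is well defined.** Fix a path of $X$. If $D$ and $\tilde D$ both satisfy (1.1), then $(D-\tilde D)(\ell-\tilde\ell)\le0$ almost everywhere. So $(D-\tilde D)^2$ is nonincreasing, and $D=\tilde D$.

For existence, solve the equations $\ell_s=\alpha\min\{1,n(U_s-b)^+\}$, which have Lipschitz right sides. By the Arzelà–Ascoli theorem the solutions have locally uniform limit points, and each satisfies (1.1). By uniqueness the whole sequence converges. Hence the limit is adapted.

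**The lattice problem.** In the notation of Section 2, with $w=\nabla F$, the Bellman equation is $h(0)=0$ and $h=\alpha w^-$ on $[1,\infty)$. Equivalently,
$$(\Lambda+q+\alpha)V(j)=\sum_k\lambda_kV(j+k)+\kappa+\alpha\max\{V(j),V(j-1)+1\},$$
with the maximum replaced by $V(0)$ at $j=0$. Iteration from zero gives a nondecreasing solution with $0\le V\le(\alpha+\kappa)/q$.

We have $w(0)=V(0)\ge0$ and $w(j)\to-1$. So there is a first $m\ge1$ with $w(m)<0$. We claim that $w\le0$ on $[m,\infty)$.

Take $\xi,\rho$ from Lemma 2 with $d=1$ and $g=w$. Put $y=w1_{[m,\infty)}$. By (2.2) and (2.3),
$$Ay+\xi+\alpha\nabla(y^-)=0\quad\text{on }[m,\infty).$$
Let $e(j)=y(j+1)-\rho y(j)$, so that $e\le0$ below $m$. The map $t\mapsto t^-$ is nonincreasing, 1-Lipschitz and positively homogeneous. Hence
$$y(j+1)^--\rho\,y(j)^-=-\theta_je(j)\quad\text{for some }\theta_j\in[0,1].$$
For $j\ge m$ we obtain
$$Ae(j)-\alpha\theta_je(j)+\alpha\theta_{j-1}e(j-1)=\rho\xi(j)-\xi(j+1)\ge0.$$
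The operator on the left has nonnegative off-diagonal coefficients. Therefore, for every $j\in\mathbb Z$,
$$A(e^+)(j)-\alpha\theta_je(j)^++\alpha\theta_{j-1}e(j-1)^+\ge0.$$
Since $y\ge-1$, we have $e(j)\le\nabla V(j+1)$ for $j\ge m$. So $e^+$ is summable. Summing the last display over $j$ gives $-q\sum_je(j)^+\ge0$. (This is the discrete form of the $L^1$-contraction argument for conservation laws.) Thus $e\le0$, and $y\le0$ by induction. This proves the claim.

Consequently $h=\alpha(1-\nabla V)1_{[m,\infty)}$. Also $m-1\le V(m-1)\le(\alpha+\kappa)/q$.

**Upper bound.** Apply this to $X^n/\delta$ with parameters $\alpha/\delta$ and $\kappa/\delta$, and rescale as in Section 3. We obtain uniformly bounded nondecreasing functions $V_n$ and bounded thresholds $b_n\ge\delta$. Along a subsequence, $b_n\to b$, and $V_n$ converges to a right-continuous $V$ at its continuity points.

For $\ell\in[0,\alpha]$ and $x\ge\delta$,
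$$(L_n-q)V_n(x)+\kappa+\ell\Big(1-\frac{V_n(x)-V_n(x-\delta)}{\delta}\Big)\le0.$$
Mollify and use Lemma 6(i). This gives
$$(L-q)V^\varepsilon+\kappa+\ell\big(1-(V^\varepsilon)'\big)\le0\quad\text{on }[0,\infty).$$
As in Section 4, Itô's formula yields $J(x,D)\le V(x)$ for every strategy with rate at most $\alpha$.

**Attainment.** Fix $x\ge0$. By right-continuity and a diagonal argument, choose $x_n\in\delta\mathbb N$ with $x_n\to x$ and $V_n(x_n)\to V(x)$.

Let $U^n=x_n+X^n-D^n$, where $D^n$ jumps by $\delta$ at rate $\alpha/\delta$ while $U^n\ge b_n$. Let $\tau_n$ be its ruin time, and put $\hat D^n_t=\alpha\int_0^t1_{U_s^n\ge b_n}ds$. By the form of $h$ and Dynkin's formula,
$$V_n(x_n)=\mathbb E\int_0^{\tau_n}e^{-qt}\big(d\hat D^n_t+\kappa\,dt\big).$$

The martingale $D^n-\hat D^n$ has variance at most $\alpha\delta t$ at time $t$, and $\hat D^n$ is $\alpha$-Lipschitz. Pass to a subsequence and use Skorokhod's representation theorem. We may then assume that, almost surely, $X^n\to X$ in the Skorokhod topology, and $D^n$ and $\hat D^n$ converge locally uniformly to one process $D$.

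Then $U^n_t\to U_t=x+X_t-D_t$ at every continuity time of $X$. So $D$ satisfies (1.1) and is the refraction strategy at $b$.

If $U_t<0$, then $U<0$ at continuity times just after $t$. Hence $\limsup\tau_n\le\tau$. Since $\kappa\ge0$ and the payoffs are uniformly bounded, the reverse Fatou lemma gives $V(x)\le J(x,D)$. So $D$ is optimal. ∎

## 6. Proof of Theorem 3

Theorem 1 gives 1 ⇒ 2, and 2 ⇒ 3 is trivial. Assume statement 3.

Let $X$ have Lévy measure $\nu_-$, Gaussian coefficient $\sigma=1$, and arbitrary drift $a$. Put $\Psi(s)=\log\mathbb Ee^{sX_1}$. Let $\Phi>0$ solve $\Psi(\Phi)=q$, and let $W$ be the $q$-scale function. We use these standard facts.

- $W\in C^1[0,\infty)$, $W(0)=0$, and $\int_0^\infty e^{-sx}W'(x)\,dx=s/(\Psi(s)-q)$ for $s>\Phi$. The function $W'-\Phi W$ is strictly positive and integrable on $[0,\infty)$. See [12] and [13, Chapter 8].
- The payoff of the barrier at $b$ is
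$$J_b(x)=W(x)\zeta_\kappa(b)-\kappa\int_0^xW(y)\,dy\quad(0\le x\le b),\qquad\zeta_\kappa(b)=\frac{1+\kappa W(b)}{W'(b)},$$
and $J_b$ has slope one beyond $b$. See [3, 4, 18].

Here liquidation has the same payoff as the barrier at zero. Since $J_b'(0+)=W'(0)\zeta_\kappa(b)$ for all $b\ge0$, an optimal barrier must maximize $\zeta_\kappa$.

**Step 1: $W'$ is log-convex.** Define $p$ on $[0,\infty)$ by
$$p(W(x))=W'(x)-\Phi W(x).$$
It is continuous and positive, and $\liminf_{t\to\infty}p(t)=0$. So its greatest convex minorant $\hat p$ is positive and decreases to zero.

Suppose $p$ is not convex. Choose $t_0>0$ with $\hat p(t_0)<p(t_0)$. A supporting line of $\hat p$ at $t_0$ has the form $u-vt$ with $u,v>0$. It touches $p$ on both sides of $t_0$. Otherwise a small tilt would produce an affine minorant of $p$ that is larger at $t_0$.

Put $\kappa=(\Phi-v)/u$. Then $W'\ge u(1+\kappa W)$, that is, $\zeta_\kappa\le1/u$. Equality holds at two points $b_1<b_2$ and fails at some point between them.

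For this $\kappa$,
$$J_{b_2}'=W'/u-\kappa W\ge1\quad\text{on }[0,b_2],$$
with strict inequality on a subinterval of $(b_1,b_2)$. For $b\le b_1$, we have $J_b'\le J_{b_2}'$ on $(0,b)$ and $J_b'=1$ beyond $b$. Hence
$$J_{b_2}(b_2)>\sup_{b\le b_1}J_b(b_2).$$
Payoffs are Lipschitz in $\kappa$ with constant $1/q$. So this strict inequality persists for $\kappa'<\kappa$ close to $\kappa$. For such $\kappa'$, no barrier $b\le b_1$ is optimal.

Take $\kappa'$ so close to $\kappa$ that $\zeta_{\kappa'}(b_1)>0$, and let $b>b_1$. If $1+\kappa'W(b)\le0$, then $\zeta_{\kappa'}(b)<\zeta_{\kappa'}(b_1)$. Otherwise,
$$\zeta_{\kappa'}(b)\le\frac1u\,\frac{1+\kappa'W(b)}{1+\kappa W(b)}<\frac1u\,\frac{1+\kappa'W(b_1)}{1+\kappa W(b_1)}=\zeta_{\kappa'}(b_1).$$
So no barrier $b>b_1$ is optimal for $\kappa'$ either. This contradicts statement 3.

Therefore $p$ is convex. Then $\log W'$ is locally Lipschitz on $(0,\infty)$, and its derivative $\Phi+p'(W)$ is nondecreasing. So $W'$ is log-convex.

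**Step 2: large drift.** Write $W_a$ for the scale function with drift $a$. Write $(\Psi(s)-q)/s=a+\phi(s)$, where $\phi$ does not depend on $a$. The Lévy–Khintchine formula gives
$$\phi'(s)=\tfrac12+\int_0^\infty xe^{-sx}K(x)\,dx.$$
Fix $s>0$. For large $a$ we have $s>\Phi$. Differentiating the Laplace transform of $W_a'$,
$$a^2\int_0^\infty xe^{-sx}W_a'(x)\,dx=\frac{a^2\phi'(s)}{(a+\phi(s))^2}\longrightarrow\phi'(s)\qquad(a\to\infty).$$
By the continuity theorem for Laplace transforms, $a^2W_a'(x)\,dx\to K(x)\,dx$ vaguely on $(0,\infty)$.

Fix $\varepsilon>0$. By Step 1, $x\mapsto a^2\varepsilon^{-1}\int_x^{x+\varepsilon}W_a'$ is log-convex, being a mixture of log-convex functions. So is its pointwise limit $x\mapsto\varepsilon^{-1}\int_x^{x+\varepsilon}K$. Since $K$ is right-continuous, letting $\varepsilon\downarrow0$ gives (LC). ∎

## References

1. B. Avanzi, H. Lau, B. Wong. Optimal periodic dividend strategies for spectrally positive Lévy risk processes with fixed transaction costs. arXiv:2003.13275.
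2. B. Avanzi, H. Lau, B. Wong. Optimal periodic dividend strategies for spectrally negative Lévy processes with fixed transaction costs. arXiv:2004.01838.
3. F. Avram, A. E. Kyprianou, M. R. Pistorius. Exit problems for spectrally negative Lévy processes and applications to (Canadized) Russian options. *Ann. Appl. Probab.* 14 (2004).
4. F. Avram, Z. Palmowski, M. R. Pistorius. On the optimal dividend problem for a spectrally negative Lévy process. *Ann. Appl. Probab.* 17 (2007).
5. P. Azcue, N. Muler. Optimal reinsurance and dividend distribution policies in the Cramér–Lundberg model. *Math. Finance* 15 (2005).
6. E. Bayraktar, A. E. Kyprianou, K. Yamazaki. On optimal dividends in the dual model. *ASTIN Bull.* 43 (2013).
7. E. Bayraktar, A. E. Kyprianou, K. Yamazaki. Optimal dividends in the dual model under transaction costs. *Insurance Math. Econom.* 54 (2014); arXiv:1301.7525.
8. H. Berestycki, L. Nirenberg. On the method of moving planes and the sliding method. *Bol. Soc. Brasil. Mat.* 22 (1991).
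9. B. de Finetti. Su un'impostazione alternativa della teoria collettiva del rischio. *Trans. XVth Int. Congress of Actuaries* 2 (1957).
10. J. Jacod, A. N. Shiryaev. *Limit Theorems for Stochastic Processes*, 2nd ed. Springer, 2003.
11. H. J. Kushner, P. Dupuis. *Numerical Methods for Stochastic Control Problems in Continuous Time*, 2nd ed. Springer, 2001.
12. A. Kuznetsov, A. E. Kyprianou, V. Rivero. The theory of scale functions for spectrally negative Lévy processes. In *Lévy Matters II*, Springer, 2012.
13. A. E. Kyprianou. *Fluctuations of Lévy Processes with Applications*, 2nd ed. Springer, 2014.
14. A. E. Kyprianou, R. Loeffen, J.-L. Pérez. Optimal control with absolutely continuous strategies for spectrally negative Lévy processes. *J. Appl. Probab.* 49 (2012).
15. A. E. Kyprianou, V. Rivero, R. Song. Convexity and smoothness of scale functions and de Finetti's control problem. *J. Theoret. Probab.* 23 (2010).
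16. R. Loeffen. On optimality of the barrier strategy in de Finetti's dividend problem for spectrally negative Lévy processes. *Ann. Appl. Probab.* 18 (2008).
17. R. Loeffen. An optimal dividends problem with transaction costs for spectrally negative Lévy processes. *Insurance Math. Econom.* 45 (2009).
18. R. Loeffen. An optimal dividends problem with a terminal value for spectrally negative Lévy processes with a completely monotone jump density. *J. Appl. Probab.* 46 (2009).
19. R. Loeffen, J.-F. Renaud. De Finetti's optimal dividends problem with an affine penalty function at ruin. *Insurance Math. Econom.* 46 (2010).
20. D. Mata, K. Noba, J.-L. Pérez. On optimal periodic dividend and capital injection strategies for general Lévy models. arXiv:2505.06554.
21. L. Miao. When are dividend barriers optimal? A distributional characterization in renewal risk models. arXiv:2611.00827.
22. K. Noba. On the optimality of double barrier strategies for Lévy processes. arXiv:1908.05906.
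23. K. Noba, J.-L. Pérez, K. Yamazaki, K. Yano. On optimal periodic dividend strategies for Lévy risk processes. arXiv:1708.01678.
24. J.-L. Pérez, K. Yamazaki. On the optimality of periodic barrier strategies for a spectrally positive Lévy process. arXiv:1604.07718.
25. J.-F. Renaud. A note on the optimal dividends problem with transaction costs in a spectrally negative Lévy model with Parisian ruin. arXiv:2309.17152.
26. C. Yin, Y. Wen, Y. Zhao. On the optimal dividend problem for a spectrally positive Lévy process. *ASTIN Bull.* 44 (2014).
27. C. Yin, K. C. Yuen, Y. Shen. Convexity of ruin probability and optimal dividend strategies for a general Lévy process. arXiv:1101.0449.
28. K. C. Yuen, C. Yin. On optimality of the barrier strategy for a general Lévy risk process. arXiv:1101.0447.
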